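\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[$L^1$--gradient flow of convex sets]{$L^1$--gradient flow of the anisotropic perimeter:\\ convex sets become Wulff shapes in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^1$-gradient flow of an anisotropic perimeter, starting from a bounded convex subset of $\R^d$. For $d\ge3$ this evolution had been described only until it reaches the Cheeger set of the initial datum. For a smooth and elliptic anisotropy, we show that every limit of the minimizing movement scheme stays convex until it vanishes, we identify the equation that it solves, and we prove that it becomes exactly a Wulff shape strictly before extinction. For an arbitrary norm, possibly crystalline, we construct a curve of maximal slope which is convex and becomes a Wulff shape in the same way. The main step is a convexity theorem for isoperimetric sets in a convex container, which applies below the Cheeger volume and rests on a constant rank argument for $C^{1,1}$ hypersurfaces. We also give a tetrahedron in $\R^3$ whose isoperimetric sets are not nested, and for which the limit equation proposed by Chambolle and Novaga fails.
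\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\p$ be a norm on $\R^d$, $d\ge2$, let $W$ be the unit ball of the dual norm, and let
\[
P(E):=\int_{\partial^*E}\p(\nu)\,d\HH^{d-1}
\]
be the anisotropic perimeter. The sets $x+rW$, called Wulff shapes, are the minimizers of $P$ at fixed volume.

This paper is about the gradient flow of $P$ for the distance $|E\triangle F|$, introduced by Chambolle and Novaga in~\cite{CN}. Given $E^0$ and $\tau>0$, one takes for $E^n$ any minimizer of
\begin{equation}\label{scheme}
\min_F\ P(F)+\frac1{2\tau}|F\triangle E^{n-1}|^2 .
\end{equation}
A \emph{limit flow} $E(t)$ is a limit in $L^1$, locally uniform in time, of $E^{\lfloor t/\tau\rfloor}$ along a sequence $\tau\to0$. Limit flows exist and are continuous in $L^1$~\cite[Sec.~5]{CN}.

For a convex initial set, \cite{CN} describes the evolution in the plane, where it ends as a shrinking Wulff shape. In higher dimension the description stops when the flow reaches the Cheeger set of $E^0$. The reason is that each step of~\eqref{scheme} solves the isoperimetric problem
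\begin{equation}\label{iso}
\min\{P(F):\ F\subset K,\ |F|=v\}
\end{equation}
in a convex container $K$. When $v$ is at least the volume of the Cheeger set of $K$, the constraint can be replaced by a Lagrange multiplier, and the minimizer is convex~\cite{ACC,CCMN}. For smaller volumes this reduction fails. Convexity in that range is a question of Stredulinsky and Ziemer~\cite{SZ}, who proved it for the Euclidean perimeter under a great circle condition on $K$; Rosales~\cite{Ro} treated containers of revolution. It is the counterpart for containers of Almgren's question on crystals in a convex potential, for which we refer to~\cite{Mc,FM,DG,BDG}.

We follow the flow up to extinction, in every dimension. Let $\p$ be smooth and elliptic, and let $E^0$ be bounded and convex. We prove that every limit flow has the following properties.
\begin{itemize}
\item The sets $E(t)$ are convex as long as they are not empty. Their inward normal velocity $V\ge0$ and their anisotropic mean curvature $H$ satisfy, for a.e.~$t$,
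\begin{equation}\label{eq}
\begin{cases}
0\le H\le\|V\|_{L^1}&\text{a.e. on }\partial E(t),\\
VH=V\,\|V\|_{L^1}&\text{a.e. on }\partial E(t).
\end{cases}
\end{equation}
\item The flow is exactly a Wulff shape from some time $T_W$ on, and $|E(T_W)|\ge c\,|E^0|$. The constant $c>0$ depends only on $d$ and on the isoperimetric ratio of $E^0$.
\end{itemize}
The second property is an analogue of Huisken's theorem~\cite{Hu}, with the difference that the round shape is reached in finite time. Since $c$ does not otherwise depend on $\p$, we also obtain, for every norm, a convex curve of maximal slope with this property. By contrast, a Wulff shape in $\R^3$ can be unstable under crystalline mean curvature flow~\cite{PP}.

The key result is that a solution of~\eqref{iso} which is close in $L^1$ to a convex set is itself convex, uniformly with respect to the container. To prove it we compare the solution with its convex hull, in the spirit of~\cite{ALL,SZ}. The normalized gap between the two converges to a Sobolev function on a convex hypersurface, which vanishes wherever the mean curvature is not maximal or the Gauss curvature is not zero. We show that such a function is zero. This is a form of the constant rank theorem~\cite{CF,KL}, closest to the weak Harnack version in~\cite{SW}. Here, however, the hypersurface is only $C^{1,1}$, and the equation holds on a set which may have empty interior.

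Three questions are not settled here: the convexity of the solutions of~\eqref{iso} for all volumes, the convexity of the limits of~\eqref{scheme} for a non-smooth norm, and the uniqueness of the flow up to translations.

\smallskip
The paper is organized as follows. Section~\ref{sec:prel} contains notation and two lemmas. In Section~\ref{sec:rank} we prove the constant rank result, and in Section~\ref{sec:iso} we apply it to problem~\eqref{iso}. Section~\ref{sec:flow} is devoted to the flow: convexity and equation~\eqref{eq} are in Theorem~\ref{th:flow}, the convergence to a Wulff shape is in Theorem~\ref{th:wulff}, and general norms are treated in Theorem~\ref{th:general}.

In~\cite[Sec.~5.1]{CN} it is suggested that $H=\|V\|_{L^1}$ should hold on all of $\partial E(t)\cap\operatorname{int}E^0$, as it does before the Cheeger set is reached. In Section~\ref{sec:ex} we show that this is false for a tetrahedron in $\R^3$. The same example shows that the isoperimetric sets of a convex body need not be nested.

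\section{Preliminaries}\label{sec:prel}

Except in Section~\ref{sec:general}, the norm $\p$ is smooth and elliptic, that is, $\p^2$ is strongly convex and smooth away from the origin. Convex sets are taken open, bounded and non-empty, unless otherwise stated. We write $\widehat F$ for the interior of the convex hull of $F$. We shall often use that $P(F\cap K)\le P(F)$ when $K$ is convex.

We denote by $A$ the second fundamental form, and we let $H=\tr(D^2\p(\nu)A)$. If a set lies locally above the graph of a function $v$, then
\[
H=\Div a(\nabla v),\qquad a(p):=\nabla_p\p(p,-1),
\]
and $Da$ is positive definite. This defines $H$ as a distribution when $v$ is Lipschitz. If $v$ is convex, the chain rule in $BV$ gives $\Div a(\nabla v)\ge c\,\Delta v$ locally, as measures. Hence a convex set with $H\le\lambda$ is of class $C^{1,1}$, and it satisfies $0\le A\le C(\p)\lambda$.

\subsection{Radial graphs}
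Let $\Sp$ be the unit sphere. We describe a star-shaped set by
\[
F=\{r\theta:\ \theta\in\Sp,\ 0\le r^d<d\,s(\theta)\},
\]
and we view functions on $\partial F$ as functions of $\theta$. Then
\[
|F|=\int_\Sp s,\qquad P(F)=\int_\Sp\p\big((ds)^{1-1/d}\theta-(ds)^{-1/d}\nabla s\big),
\]
and the first variation of $P$ in a direction $\sigma$ is $\int_\Sp H\sigma$. We let $\mathcal S_L$ be the convex class of the functions with $1/L\le s\le L$ and $|\nabla s|\le L$.

If convex sets with $H\le\lambda$ converge to a convex set containing the origin, the convergence is in $C^1$. Moreover $H$ and $\det A$ converge weakly-$*$ in $L^\infty(\Sp)$. For $H$ this follows from the divergence structure, and for $\det A$ from the weak continuity of curvature measures~\cite[Sec.~4.2]{Sch}.

\begin{lemma}\label{lem:garding}
Let $F,F'$ be given by $s,s'\in\mathcal S_L$ and have bounded mean curvatures $H,H'$. Let $\sigma=s-s'$. Then, with $c,C>0$ depending only on $\p$ and $L$,
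\begin{gather}
c\|\sigma\|_{H^1}^2\le\int_\Sp(H-H')\sigma+C\|\sigma\|_1^2,\label{g1}\\
P(F)\ge P(F')+\int_\Sp H'\sigma-C\|\sigma\|_1^2.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
On $\mathcal S_L$ the integrand of $P$ is smooth, and uniformly convex in $\nabla s$. Hence the second derivative of $P$ along $s'+t\sigma$, $t\in[0,1]$, is at least $c\|\nabla\sigma\|_2^2-C\|\sigma\|_2^2$. Since $\|\sigma\|_2^2\le\eps\|\nabla\sigma\|_2^2+C_\eps\|\sigma\|_1^2$, it is also at least $c\|\sigma\|_{H^1}^2-C\|\sigma\|_1^2$, with other constants. Integrating in $t$ once, and then twice, we get the two inequalities.
\end{proof}

\subsection{Convex hulls}
The next lemma is a variant of results in~\cite{ALL,SZ}.

\begin{lemma}\label{lem:hull}
Let $F$ be bounded and open. Assume that, in a neighborhood of $\partial F\cap\partial\widehat F$, it is of class $C^{1,\alpha}$ with $\alpha>1/2$ and satisfies $H\le\lambda$. Then $\widehat F$ is of class $C^{1,1}$ and satisfies $H\le\lambda$.
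\end{lemma}

\begin{proof}
Let $x\in\partial\widehat F$, and choose coordinates in which $\{x_d=0\}$ supports $\widehat F$ from below at $x$. Then $x$ is a convex combination $\sum t_ix^i$ of points $x^i\in\partial F\cap\{x_d=0\}$. Near $x^i$ the boundary of $F$ consists of the points $x^i+(y,v_i(y))$, with $|y|<r_0$, $v_i(0)=0$ and $|\nabla v_i|\le C|y|^\alpha$. By compactness, $r_0$ and $C$ do not depend on $x$. If $x+(y,v(y))$ describes the lower boundary of $\widehat F$, then
\[
0\le v\le\sum t_iv_i .
\]

We have $a(\nabla v_i)=a(0)+G_0\nabla v_i+O(|y|^{2\alpha})$, with $G_0=Da(0)$. In the variables $y'=G_0^{-1/2}y$, the inequality $H\le\lambda$ reads $\Delta v_i\le\lambda+\Div O(|y'|^{2\alpha})$. Integrating over balls, we find that the mean of $v_i$ over $\{|y'|=r\}$ is at most
\[
\frac{\lambda r^2}{2(d-1)}+Cr^{1+2\alpha}.
\]
The same bound then holds for $v$. As $v$ is convex and non-negative, it follows that $v\le C|y|^2$ near $0$, uniformly in $x$, so that $\widehat F$ is of class $C^{1,1}$. If $v$ is twice differentiable at $0$, letting $r\to0$ we get $\tr(G_0D^2v(0))\le\lambda$.
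\end{proof}

\section{A constant rank theorem}\label{sec:rank}

\begin{proposition}\label{pr:rank}
Let $D$ be a convex set with $H\le\lambda$. If $u\in H^1(\partial D)$ vanishes a.e.~outside the set $\{H=\lambda,\ \det A=0\}$, then $u=0$.
\end{proposition}

\begin{proof}
Since $D$ is bounded, $\lambda>0$. If $d=2$ the set in the statement is then empty, so we let $d\ge3$ and assume that $u\ne0$.

Let $\Om\subset\R^{d-1}$ be the projection of $D$, and let $v\in C^{1,1}_{\rm loc}(\Om)$ be the convex function describing the lower boundary of $D$. We choose the coordinates suitably, and we replace $u$ with $\min\{|u|,1\}$ times a cutoff. We may then assume that $u\in H^1(\R^{d-1})$ is not zero, has compact support in $\Om$, and satisfies $0\le u\le1$. We set
\[
S=D^2v\ge0,\qquad G=Da(\nabla v),\qquad \mu=\lambda-\Div a(\nabla v)\ge0 .
\]
By assumption, $\mu=\det S=0$ a.e.~on $\{u>0\}$.

\smallskip\noindent{\it Step 1: a differential inequality for $S$.}
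Given $e\in\R^{d-1}$ and a small $h>0$, let
\[
q_h(x)=\frac{v(x+he)+v(x-he)-2v(x)}{h^2}.
\]
Near the support of $u$ we have $0\le q_h\le M$ for some $M$, and $q_h\to e\cdot Se$ a.e. By Taylor's formula, the same second difference of $a(\nabla v)$ equals $G\nabla q_h+b_h$. Here $b_h$ is bounded uniformly in $h$, and its $l$-th component converges a.e.~to $e\cdot S\,\Gamma_lSe$, where $\Gamma_l=D^2a_l(\nabla v)$. The field $G\nabla q_h+b_h$ is Lipschitz, and its divergence is
\[
\frac{2\mu(x)-\mu(x+he)-\mu(x-he)}{h^2},
\]
which is non-positive a.e.~on $\{u>0\}$. Therefore
\begin{equation}\label{super}
\int(G\nabla q_h+b_h)\cdot\nabla\eta\ge0
\end{equation}
for every non-negative $\eta\in H^1$ which vanishes a.e.~on $\{u=0\}$.

The choice $\eta=u^2(M-q_h)$ shows that $u\nabla q_h$ is bounded in $L^2$. By polarization we get uniformly bounded, Lipschitz, symmetric matrices $S_h\to S$ a.e., with $u\nabla S_h$ bounded in $L^2$. Thus $uS\in H^1$, and $u\partial_lS_h$ converges weakly in $L^2$ to
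\[
\Sigma_l:=\partial_l(uS)-S\,\partial_lu .
\]
Likewise, $u\partial_lq_h$ converges weakly to $e\cdot\Sigma_le$. Passing to the limit in $\partial_l(u\psi(S_h))$, we see that for every smooth function $\psi$ on symmetric matrices $u\psi(S)\in H^1$, with
\begin{equation}\label{chain}
\partial_l(u\psi(S))=\psi(S)\,\partial_lu+D\psi(S)[\Sigma_l].
\end{equation}
For $\psi\ge0$ we may now take $\eta=u^2\psi(S)$ in~\eqref{super}. Letting $h\to0$, we obtain
\begin{equation}\label{super2}
\sum_l\int e\cdot\Big(\sum_mG_{lm}\Sigma_m+uS\,\Gamma_lS\Big)e\ \big(2\psi(S)\,\partial_lu+D\psi(S)[\Sigma_l]\big)\ge0 .
\end{equation}

\smallskip\noindent{\it Step 2: the kernel of $S$ does not vary.}
Fix $\eps\in(0,1)$. For $X$ near any given compact set of non-negative matrices we can write, as in~\cite{MW},
\[
(X+\eps I)^{-1}=\sum_k\psi_k(X)\,e_k\otimes e_k,
\]
with finitely many vectors $e_k$ and smooth functions $\psi_k\ge0$. Indeed, near a positive definite matrix every matrix is a combination of finitely many fixed matrices $e\otimes e$ with positive affine coefficients, and one concludes with a partition of unity.

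We add the inequalities~\eqref{super2} for the pairs $(e_k,\psi_k)$. We set
\[
\Theta=(S+\eps I)^{-1},\qquad Y_l=\Theta^{1/2}\Sigma_l\Theta^{1/2},\qquad N_l=\Theta^{1/2}S\,\Gamma_lS\,\Theta^{1/2}.
\]
The derivative of $X\mapsto(X+\eps I)^{-1}$ at $S$ in the direction $\Sigma_l$ is $-\Theta\Sigma_l\Theta$, so the sum reads
\[
\sum_l\int\tr\Big[\Big(\sum_mG_{lm}Y_m+uN_l\Big)\big(2\,\partial_lu\,I-Y_l\big)\Big]\ge0 .
\]
Since $|\Theta^{1/2}S|\le|S^{1/2}|$, the matrices $N_l$ are bounded independently of $\eps$. By the ellipticity of $G$ and Young's inequality,
\begin{equation}\label{log}
\sum_l\int|Y_l|^2\le C\|u\|_{H^1}^2,
\end{equation}
with $C$ independent of $\eps$.

Let $\Pi$ be the orthogonal projection onto $\ker S$. We have $|Y_l\Pi|\ge c\,\eps^{-1/2}|\Sigma_l\Pi|$, so that~\eqref{log} implies $\Sigma_l\Pi=0$ a.e. By~\eqref{chain},
\[
\partial_l(u\,\eps\Theta)=\eps\Theta\,\partial_lu-\eps\Theta\Sigma_l\Theta .
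\]
As $\eps\to0$ we have $\eps\Theta\to\Pi$ pointwise and boundedly. The last term has norm at most $|Y_l|$, and it tends to $0$ a.e.~because $\Sigma_l=(I-\Pi)\Sigma_l(I-\Pi)$. Hence it tends to $0$ weakly in $L^2$, and $\partial_l(u\Pi)=\Pi\,\partial_lu$. Recalling that $\Pi S=0$, we conclude that the pair $\Xi=(\Pi,\Pi\nabla v)$ satisfies
\begin{equation}\label{xi}
u\,\Xi\in H^1,\qquad\partial_l(u\,\Xi)=\Xi\,\partial_lu .
\end{equation}

\smallskip\noindent{\it Step 3: reduction to one direction.}
By~\eqref{xi}, on a.e.~line parallel to a coordinate axis, $\Xi$ is constant on each interval of $\{u>0\}$. Hence for every Borel set $Z$ the function $u\chi_Z(\Xi)$ belongs to $H^1$, and its gradient is $\chi_Z(\Xi)\nabla u$.

Suppose that all the sets $\{u>0,\ \Xi=\Xi_0\}$ are negligible. Given $\eps>0$, we can then split the range of $\Xi$ into finitely many Borel sets $Z_j$ with $|\{u>0,\ \Xi\in Z_j\}|\le\eps$. Adding the Faber--Krahn inequalities for the functions $u\chi_{Z_j}(\Xi)$, we get $\|u\|_2^2\le C\eps^{2/(d-1)}\|\nabla u\|_2^2$. This is impossible for small $\eps$.

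Thus one of these sets has positive measure, and we replace $u$ with $u\chi_{\{\Xi=\Xi_0\}}$. Since $\Pi\ne0$ a.e.~on $\{u>0\}$, there are now a unit vector $e$ and a constant $\gamma$ such that
\[
\partial_ev=\gamma\qquad\text{a.e. on }\{u>0\}.
\]

\smallskip\noindent{\it Step 4: comparison with a cylinder.}
Write $x=(t,y)$, where $t$ is the coordinate along $e$. The convex cylinder $D+\R(e,\gamma)$ is a union of translates of $D$, hence it is of class $C^{1,1}$. Its lower boundary is the graph of
\[
\bar v(t,y)=\gamma t+\inf_{t'}\big(v(t',y)-\gamma t'\big).
\]
The function $g=v-\bar v\in C^{1,1}_{\rm loc}(\Om)$ is non-negative, and by convexity it vanishes a.e.~on $\{u>0\}$. So do its first and second derivatives, whence $\Div a(\nabla\bar v)=\lambda$ a.e.~on $\{u>0\}$.

Now $\Div a(\nabla\bar v)$ depends only on $y$. Setting $U(y)=\int u(t,y)\,dt$, which is a bounded $H^1$ function, we deduce that
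\[
\Div(\bar G\nabla g)=\Div a(\nabla v)-\lambda\le0\qquad\text{a.e. on }\Om\cap\{U>0\},
\]
where $\bar G=\int_0^1Da(\nabla\bar v+\sigma\nabla g)\,d\sigma$. We test this inequality with $U^2\zeta^2/(g+\eps)$, for $\zeta\in C_c^\infty(\Om)$, and we get
\[
\int U^2\zeta^2\,|\nabla\log(g+\eps)|^2\le C(\zeta)\qquad\text{for all }\eps>0 .
\]
By monotone convergence, for a.e.~$y$ with $U(y)>0$ the derivative of $\log(g(\cdot,y)+\eps)$ is bounded in $L^2_{\rm loc}$ as $\eps\to0$. For a.e.~such $y$ the function $g(\cdot,y)$ vanishes somewhere, hence it vanishes on the whole section of $\Om$.

Therefore $\partial D$ contains a segment whose endpoints lie above $\partial\Om$, and along which the normal is a constant multiple of the constant vector $(\nabla\bar v,-1)$. But at the endpoints $D$ has a vertical supporting hyperplane. This contradicts the fact that $D$ is of class $C^1$.
\end{proof}

We deduce that equilibria close to a convex set are convex. No stability is assumed.

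\begin{theorem}\label{th:equil}
Let $F_k$ be given by functions $s_k\in\mathcal S_L\cap C^{1,\alpha}$, $\alpha>1/2$, and converge to a convex set $D$. Assume that $F_k$ has bounded mean curvature and that, for a bounded sequence $\lambda_k$,
\[
H\le\lambda_k\ \text{ a.e. on }\partial F_k,\qquad H=\lambda_k\ \text{ a.e. on }\partial F_k\cap\widehat F_k .
\]
Then $F_k$ is convex for $k$ large enough.
\end{theorem}

\begin{proof}
Assume that, along a subsequence, $F_k$ is not convex and $\lambda_k\to\lambda$. Let $\hat s_k$, $\widehat H_k$, $\widehat A_k$ refer to $\widehat F_k$. By Lemma~\ref{lem:hull} we have $\widehat H_k\le\lambda_k$. Since $\widehat F_k\to D$, the set $D$ satisfies $H\le\lambda$, and $\widehat H_k$, $\det\widehat A_k$ converge weakly-$*$ to the corresponding quantities of $D$.

Let $w_k=\hat s_k-s_k$, which is non-negative and not identically zero. If $w_k(\theta)>0$, the point of $\partial F_k$ in the direction $\theta$ belongs to $\widehat F_k$. The point of $\partial\widehat F_k$ in that direction is not in $\overline{F_k}$, so it is interior to a segment contained in $\partial\widehat F_k$. Hence, a.e.~on $\{w_k>0\}$, the mean curvature of $F_k$ is $\lambda_k$ and $\det\widehat A_k=0$. From~\eqref{g1} we get
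\[
c\|w_k\|_{H^1}^2+\int_\Sp(\lambda_k-\widehat H_k)w_k\le C\|w_k\|_2^2 .
\]
Up to a subsequence, $u_k=w_k/\|w_k\|_2$ then converges in $L^2$ to some $u\in H^1$, with $u\ge0$ and $\|u\|_2=1$. Moreover,
\[
0\le\int_\Sp(\lambda_k-\widehat H_k)u_k\le C\|w_k\|_2\to0,\qquad\int_\Sp u_k\det\widehat A_k=0 .
\]
In the limit, $(\lambda-H)u=u\det A=0$ a.e.~on $\partial D$, which contradicts Proposition~\ref{pr:rank}.
\end{proof}

\section{Isoperimetric sets in a convex container}\label{sec:iso}

We call a minimizer of~\eqref{iso} an \emph{isoperimetric set} in $K$. We shall use three known results.
\begin{enumerate}
\item[(R1)] A convex set $K$ of class $C^{1,1}$ contains a convex set $K^\star$, its Cheeger set, with the following properties~\cite{CCMN}. Setting $h=P(K^\star)/|K^\star|$, one has $P(G)\ge h|G|$ for all $G\subset K^\star$. The isoperimetric sets in $K$ of volume at least $|K^\star|$ are convex.
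\item[(R2)] Say that $F$ is a $\Lambda$-minimizer if $P(F)\le P(G)+\Lambda|F\triangle G|$ whenever $F\triangle G$ has diameter less than a fixed $r_0$. If $\Lambda$-minimizers converge in $L^1$ to a bounded set of class $C^1$, their boundaries are eventually $C^1$ hypersurfaces, which converge in $C^1$~\cite{Bo,DM}. They satisfy $|H|\le\Lambda$, hence they are of class $C^{1,\alpha}$ for all $\alpha<1$.
\item[(R3)] A $\Lambda$-minimizer has this regularity near every boundary point at which it has a supporting hyperplane (see the proof of~\cite[Lemma~2.2]{DG}).
\end{enumerate}

An isoperimetric set $F\ne K$ is a $\Lambda$-minimizer, with constants depending on $F$. Indeed, one intersects a competitor with $K$, and restores the volume by a deformation supported inside $K$, as in~\cite[Example~21.3]{Ma}. By (R3) and Lemma~\ref{lem:hull}, the set $\widehat F$ is then of class $C^{1,1}$.

\begin{theorem}\label{th:gap}
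For every $R\ge1$ there is $\eps=\eps(\p,R)>0$ with the following property. Let $K\subset B_R$ be convex, and let $F$ be an isoperimetric set in $K$ with $|F|\ge1/R$. If $|F\triangle D|\le\eps$ for some convex set $D$, then $F$ is convex.
\end{theorem}

\begin{proof}
Otherwise there are non-convex isoperimetric sets $F_k\subset B_R$, with $|F_k|\ge1/R$, which converge in $L^1$ to a convex set $D$. We may take $K_k=\widehat F_k$ as the container, and this set is of class $C^{1,1}$. By (R1) we have $|K_k^\star|>|F_k|$, and therefore $h_k\le R\,P(B_R)$. After a translation we have $B_{2r}\subset D$ for some $r>0$, and $K_k\subset B_{2R}$.

Intersecting a competitor with $K_k$, and contracting it towards a point of $K_k$, we see that
\begin{equation}\label{out}
P(F_k)\le P(G)\qquad\text{whenever }|G\cap K_k|\ge|F_k| .
\end{equation}
With $G=F_k\cup B_\rho$ and the isoperimetric inequality, this gives $m^{1-1/d}\le Cm'$ for the function $m(\rho)=|B_\rho\setminus F_k|$. Since $m(2r)\to0$, we deduce that $B_r\subset F_k$ for large $k$. In particular, with $t_0=r/(2R)$,
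\[
t_0K_k^\star\subset F_k,\qquad tK_k^\star\subset K_k\quad\text{for }0<t\le1 .
\]

Let now $G\subset K_k$. By the submodularity of $P$ and (R1),
\begin{equation}\label{add}
P(G\cup tK_k^\star)\le P(G)+\frac{h_k}t\,|tK_k^\star\setminus G| .
\end{equation}
If $|G\cup t_0K_k^\star|\ge|F_k|$ we take $t=t_0$. If not, we take $t\in(t_0,1)$ such that $|G\cup tK_k^\star|=|F_k|$. In both cases $|tK_k^\star\setminus G|\le|F_k\setminus G|$. From~\eqref{out} and~\eqref{add} it follows that
\begin{equation}\label{lam}
P(F_k)\le P(G)+\Lambda|F_k\setminus G|,\qquad\Lambda:=R\,P(B_R)/t_0 .
\end{equation}
Intersecting with $K_k$, we see that this holds for every set $G$.

Inequality~\eqref{lam} passes to the limit. Hence $D$ satisfies $H\le\Lambda$, and it is of class $C^{1,1}$. By (R2), for large $k$ the sets $F_k$ are radial graphs of class $C^{1,\alpha}$, with $s_k$ in a fixed class $\mathcal S_L$, and $|H|\le\Lambda$.

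The set $\partial F_k\cap K_k$ is not empty. Volume preserving variations supported in it show that $H$ equals a constant $\lambda_k$ there. An arbitrary inward variation can be compensated on this set, which gives $H\le\lambda_k$ on the whole of $\partial F_k$. By Theorem~\ref{th:equil}, $F_k$ is convex for large $k$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $K$ be convex.
\begin{itemize}
\item[i.] The set of the volumes at which all isoperimetric sets are convex is open in $(0,|K|]$. In particular, if $K$ is of class $C^{1,1}$, it extends strictly below $|K^\star|$.
\item[ii.] If $(F_v)_{0<v\le|K|}$ is a family of isoperimetric sets, with $|F_v|=v$, which is continuous in $L^1$, then every $F_v$ is convex.
\item[iii.] Let $0<v<|K|$, and let $D$ minimize $P$ among the convex subsets of $K$ of volume $v$. Then, for small $\rho>0$, it minimizes $P$ among all the subsets of $K\cap(D+B_\rho)$ of volume $v$.
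\end{itemize}
\end{corollary}

\begin{proof}
The value of~\eqref{iso} is upper semicontinuous in $v$, by the deformations used above. Hence limits of isoperimetric sets are isoperimetric, and (i) follows from Theorem~\ref{th:gap} by compactness. In (ii), the set of the $v$ for which $F_v$ is convex is closed, open, and contains $|K|$. In (iii), the isoperimetric sets of volume $v$ in $K\cap(D+B_\rho)$ almost fill this container, so they are convex.
\end{proof}

\section{Gradient flow of convex sets}\label{sec:flow}

\subsection{Convexity and limit equation}

\begin{theorem}\label{th:flow}
Let $E(t)$ be a limit flow starting from a convex set $E^0$, and let $\Tm=\inf\{t:|E(t)|=0\}$. For $t\in(0,\Tm)$ the sets $E(t)$ are convex, of class $C^{1,1}$, and non-increasing in $t$. They have an inward normal velocity $V\ge0$, with $\|V\|_{H^1(\partial E(t))}\in L^2_{\rm loc}(0,\Tm)$, and~\eqref{eq} holds for a.e.~$t$. The function $\lambda(t)=\|V\|_{L^1(\partial E(t))}$ is locally bounded in $(0,\Tm)$, and for $0\le t_0<t_1<\Tm$
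\begin{equation}\label{energy}
|E(t_0)|-|E(t_1)|=\int_{t_0}^{t_1}\lambda\,dt,\qquad P(E(t_0))-P(E(t_1))=\int_{t_0}^{t_1}\lambda^2\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda_n=|E^n\triangle E^{n-1}|/\tau$. Comparing $E^n$ with $E^{n-1}$ in~\eqref{scheme}, we see that $P(E^n)$ is non-increasing and that
\begin{equation}\label{diss}
\sum_n\tau\lambda_n^2\le2P(E^0).
\end{equation}

Fix $T<\Tm$. There is $R$ such that $E^0\subset B_R$ and $|E^n|\ge1/R$, for all $n\tau\le T$ and all small $\tau$ in the sequence. Assume that $E^{n-1}$ is convex. Intersecting with $E^{n-1}$ we find that $E^n\subset E^{n-1}$, and then $E^n$ is an isoperimetric set in $E^{n-1}$. By~\eqref{diss} we have $|E^{n-1}\setminus E^n|\le\sqrt{2\tau P(E^0)}$. If this is less than $\eps(\p,R)$, Theorem~\ref{th:gap} shows that $E^n$ is convex. By induction, for small $\tau$ all the sets $E^n$ with $n\tau\le T$ are convex and nested. The same is then true of $E(t)$, $t\le T$.

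We place the origin in $E(T)$. For small $\tau$ the sets $E^n$ are given by functions $s_n$ in a fixed class $\mathcal S_L$. The first variation of~\eqref{scheme} gives, for $n\ge1$,
\begin{equation}\label{EL}
0\le H_n\le\lambda_n\ \text{ on }\Sp,\qquad H_n=\lambda_n\ \text{ on }\{s_n<s_{n-1}\}.
\end{equation}
Let $\sigma_n=s_n-s_{n+1}\ge0$, so that $\|\sigma_n\|_1=\tau\lambda_{n+1}$. From~\eqref{g1} and~\eqref{EL} we get
\begin{equation}\label{speed}
\frac c\tau\|\sigma_n\|_{H^1}^2\le(\lambda_n-\lambda_{n+1})\lambda_{n+1}+C\tau\lambda_{n+1}^2\le\frac{\lambda_n^2-\lambda_{n+1}^2}2+C\tau\lambda_{n+1}^2 .
\end{equation}
In particular, $\lambda_n^2-2C\tau\sum_{j\le n}\lambda_j^2$ is non-increasing in $n$. By~\eqref{diss} it follows that $\lambda_n^2\le\lambda_m^2+C$ for $m\le n$. Averaging over $m$, we obtain
\[
\lambda_n^2\le C\Big(1+\frac1{n\tau}\Big).
\]

By Helly's theorem, along a subsequence $\lambda_{\lfloor t/\tau\rfloor}$ converges pointwise in $(0,T]$ to a locally bounded function $\lambda$. The set $E(t)$ satisfies $0\le H\le\lambda(t)$, so it is of class $C^{1,1}$. Summing~\eqref{speed}, we find that the function $s(t)$ describing $E(t)$ belongs to $H^1((t_0,T);H^1(\Sp))$ for every $t_0>0$. Moreover $\dot s\le0$, and $\|\dot s\|_1=\lambda$ for a.e.~$t$. The velocity is defined by $V\,d\HH^{d-1}=-\dot s\,d\theta$. The Jacobian in this formula is Lipschitz in $\theta$ and bounded below, uniformly for $t\in[t_0,T]$, so that $V$ has the stated regularity.

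Finally, by~\eqref{g2} and~\eqref{EL},
\[
P(E^n)-P(E^{n+1})\ge(1-C\tau)\,\tau\lambda_{n+1}^2 .
\]
We sum these inequalities and let $\tau\to0$, recalling that $P$ is continuous on convex sets. With the chain rule we get, for $0<t_0<t_1\le T$,
\[
\int_{t_0}^{t_1}\lambda^2\,dt\le P(E(t_0))-P(E(t_1))=\int_{t_0}^{t_1}\!\!\int_\Sp H|\dot s|\,d\theta\,dt\le\int_{t_0}^{t_1}\lambda^2\,dt .
\]
Hence equality holds, and $H=\lambda$ a.e.~on $\{\dot s\ne0\}$. This proves~\eqref{eq} and~\eqref{energy}, the case $t_0=0$ following by continuity.
\end{proof}

\subsection{Convergence to a Wulff shape}
We define the isoperimetric deficit by
\[
\delta(E):=\log\frac{P(E)}{d\,|W|^{1/d}|E|^{1-1/d}}\ge0 .
\]
It vanishes only on Wulff shapes. The next result is a quantitative Alexandrov theorem for convex sets (see~\cite{KK,GP} for other anisotropic versions). What matters here is that it only involves an upper bound on $H$, that the exponent is less than $1$, and that the constant does not depend on $\p$.

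\begin{proposition}\label{pr:loj}
There is $c_d>0$, depending only on $d$, such that every convex set $E$ with $H\le\lambda$ satisfies
\[
m:=\frac{d\,\lambda\,|E|}{(d-1)P(E)}-1\ \ge\ c_d\min\{\delta(E),1\}^{1-1/d}.
\]
\end{proposition}

\begin{proof}
In this proof all constants depend only on $d$. Let $\VV_j$ be the mixed volume of $j$ copies of $W$ and $d-j$ copies of $E$. Thus $\VV_0=|E|$, $\VV_1=P(E)/d$ and $\VV_d=|W|$. Let $p_j$ be the normalized $j$-th elementary symmetric function of the eigenvalues of $D^2\p(\nu)A$, which are non-negative.

The boundary of $E+tW$ is parametrized by $x+t\nabla\p(\nu)$. Hence the image of $p_j\HH^{d-1}$ under the Gauss map is the corresponding mixed area measure, and~\cite[Sec.~5.1]{Sch}
\[
\VV_j=\frac1d\int_{\partial E}x\cdot\nu\;p_j,\qquad\VV_{j+1}=\frac1d\int_{\partial E}\p(\nu)\,p_j\qquad(0\le j\le d-1).
\]
Let $\kappa=\lambda/(d-1)$. By Newton's inequalities, $p_j\le p_1p_{j-1}\le\kappa p_{j-1}$. Let $r$ be the largest number such that a translate of $rW$ is contained in $E$. We may assume that $rW\subset E$, so that $x\cdot\nu\ge r\p(\nu)$. Integrating against $\kappa p_{j-1}-p_j\ge0$, we get
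\[
\kappa\VV_{j-1}-\VV_j\ge r(\kappa\VV_j-\VV_{j+1})\ge0\qquad(1\le j\le d-1).
\]
Thus the numbers $m_j=\kappa\VV_{j-1}/\VV_j-1$, $1\le j\le d$, are non-negative, and $m_1=m$. Setting $\rho=r\VV_1/\VV_0\le r\kappa$ and dividing by $\VV_j$, we obtain
\begin{equation}\label{rec}
\rho\,m_{j+1}\le m_j(1+m_{j+1}).
\end{equation}
Integrating the perimeters of the inner parallel sets of $E$ gives $|E|\le rP(E)$, that is, $\rho\ge1/d$.

We may assume that $m$ is smaller than a dimensional constant. Then~\eqref{rec} gives first $m_j\le Cm$ for all $j$, and then $m_{j+1}-m_j\le Cm\big((1-\rho)^++m\big)$. Since
\[
e^{d\delta}=\frac{\VV_1^d}{\VV_0^{d-1}\VV_d}=\prod_{j=1}^d\frac{1+m_j}{1+m_1},
\]
we deduce that $\delta\le Cm\big((1-\rho)^++m\big)$. In particular $\delta\le1$.

The quantities $\rho$ and $\delta$ are invariant under separate dilations of $E$ and $W$. With the normalization $\VV_0=\VV_d=1$ we have $\VV_1=e^\delta$, and Diskant's inequality~\cite[Sec.~7.2]{Sch} reads
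\[
r\ge\VV_1^{\frac1{d-1}}-\Big(\VV_1^{\frac d{d-1}}-1\Big)^{1/d}.
\]
Hence $1-\rho\le C\delta^{1/d}$, and $\delta\le Cm(\delta^{1/d}+m)$. It follows that $m\ge c\min\{\delta^{1-1/d},\delta^{1/2}\}=c\,\delta^{1-1/d}$.
\end{proof}

\begin{theorem}\label{th:wulff}
In the setting of Theorem~\ref{th:flow}, we have
\begin{equation}\label{tmax}
\Tm\le\frac d{d^2-1}\,|W|^{-1/d}|E^0|^{1+1/d},
\end{equation}
and $E(t)=\emptyset$ for $t\ge\Tm$. There is a time $T_W<\Tm$ such that, for $t\in[T_W,\Tm)$,
\begin{equation}\label{round}
E(t)=x(t)+r(t)W,\qquad r(t)^{d+1}=\frac{d^2-1}{d\,|W|}\,(\Tm-t).
\end{equation}
Moreover, with $\delta_0=\delta(E^0)$ and $C_d$ depending only on $d$,
\begin{equation}\label{vol}
|E(T_W)|\ge\exp\big(-C_d(\delta_0+\delta_0^{1/d})\big)\,|E^0| .
\end{equation}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{pr:loj} to $E(t)$ and $\lambda(t)$. From $m\ge0$ and $\delta\ge0$ we get
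\[
-\frac d{dt}|E(t)|=\lambda\ge(d-1)\Big(\frac{|W|}{|E(t)|}\Big)^{1/d},
\]
which gives~\eqref{tmax}. By~\eqref{energy},
\[
\frac d{dt}\delta(E(t))=-\frac{\lambda^2}{P(E(t))}+\frac{d-1}d\,\frac\lambda{|E(t)|}=\frac{d-1}d\;m\;\frac d{dt}\log|E(t)|\le0 .
\]
As long as $\delta(E(t))>0$, we deduce that
\[
c\log\frac{|E^0|}{|E(t)|}\le\int_0^{\delta_0}\min\{\sigma,1\}^{1/d-1}\,d\sigma\le\delta_0+d\,\delta_0^{1/d}.
\]
Since $|E(t)|\to0$ as $t\uparrow\Tm$, the deficit vanishes at a first time $T_W<\Tm$, which satisfies~\eqref{vol}. It remains zero afterwards. Then~\eqref{eq} gives $\lambda=(d-1)/r$, and~\eqref{round} follows from~\eqref{energy}.

Finally, $P(E(t))\to0$ as $t\uparrow\Tm$. For $t<\Tm$ the perimeters of the discrete sets converge to $P(E(t))$, and they are non-increasing in time. By the isoperimetric inequality, $|E(t)|=0$ for all $t\ge\Tm$.
\end{proof}

\subsection{General norms}\label{sec:general}
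For an arbitrary norm, the role of the maximal mean curvature is played by the local slope~\cite{AGS}
\[
|\partial P|(E):=\limsup_{|F\triangle E|\to0}\frac{(P(E)-P(F))^+}{|F\triangle E|}.
\]
We need an estimate which does not depend on the ellipticity.

\begin{lemma}\label{lem:slope}
Let $\p$ be smooth and elliptic, and let $E\supset B_r$ be convex with $H\le\lambda$. There are $C,\eta_0>0$, depending only on $d$, $r$ and the ratio $\max_\Sp\p/\min_\Sp\p$, such that
\begin{equation}\label{slope}
P(E)-P(F)\le\lambda\,(1+C\eta^{1/d})\,\eta\qquad\text{whenever }\eta:=|F\triangle E|<\eta_0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $F\subset E$. Let $m(t)=|tE\setminus F|$. For a.e.~$t\in(0,1)$,
\[
P(F)-P(F\cup tE)=P(tE\setminus F)-2\int_{\partial(tE)\setminus F}\p(\nu)\,d\HH^{d-1}\ge c\,m^{1-1/d}-Cm' .
\]
If the left-hand side is negative for a.e.~$t\in(t_0,1)$, then $m>0$ and $(m^{1/d})'\ge c$ in this interval, so that $1-t_0\le C\eta^{1/d}$. Hence there is $t\ge1-C\eta^{1/d}$ with $P(F\cup tE)\le P(F)$.

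Let $z$ be the $0$-homogeneous extension of the field $\nabla\p(\nu)$ on $\partial E$. It satisfies $z\cdot\xi\le\p(\xi)$ for all $\xi$, and $\Div z\le\lambda/t$ in $E\setminus tE$. The divergence theorem gives $P(E)-P(F\cup tE)\le\lambda\eta/t$.
\end{proof}

\begin{theorem}\label{th:general}
Let $\p$ be any norm, and let $E^0$ be convex. There is a non-increasing family of convex sets $E(t)$, $0\le t<\Tm$, with $E(0)=E^0$, which is a curve of maximal slope of $P$ in $L^1$. More precisely, \eqref{energy} holds with $\lambda(t)=|\partial P|(E(t))$. Moreover, \eqref{tmax}, \eqref{round} and~\eqref{vol} hold for some $T_W<\Tm$.
\end{theorem}

\begin{proof}
Take smooth and elliptic norms $\p_k\to\p$, and corresponding limit flows $E_k(t)$ starting from $E^0$. By~\eqref{energy} the functions $\lambda_k$, extended by zero, are bounded in $L^2(0,\infty)$. Along a subsequence, $\lambda_k\rightharpoonup\lambda$ weakly in $L^2$, $E_k(t)\to E(t)$ in $L^1$ uniformly in time, and the times $T_W$, $\Tm$ of $E_k$ converge. Convexity, monotonicity, \eqref{tmax}, \eqref{round}, \eqref{vol} and the first identity in~\eqref{energy} pass to the limit. By lower semicontinuity,
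\[
P(E(t_0))-P(E(t_1))\ge\int_{t_0}^{t_1}\lambda^2\,dt .
\]

By Fatou's lemma, $\liminf_k\lambda_k\le\lambda$ a.e. Passing to the limit in Lemma~\ref{lem:slope}, we see that $E(t)$ satisfies~\eqref{slope} with $\lambda=\lambda(t)$, for a.e.~$t\le t_1$ and with uniform constants. In particular $|\partial P|(E(t))\le\lambda(t)$. Taking $F=E(t+h)$ we get, uniformly in $t\le t_1$ as $h\downarrow0$,
\[
\frac{P(E(t))-P(E(t+h))}h\le(1+o(1))\,\lambda(t)\,\frac1h\int_t^{t+h}\lambda .
\]
Integrating over $(t_0,t_1)$ and letting $h\to0$, we obtain the second identity in~\eqref{energy}. Finally, for a.e.~$t$,
\[
\lambda(t)^2=-\frac d{dt}P(E(t))\le|\partial P|(E(t))\,\lambda(t),
\]
so that $\lambda(t)=|\partial P|(E(t))$.
\end{proof}

\section{An example}\label{sec:ex}

In this section $d=3$, $\p(x)=|x|$, and $B$ is the unit ball. We say that a convex set $F\subset K$ is an \emph{equilibrium} in $K$ if, for some $\lambda$, it satisfies $H\le\lambda$ on $\partial F$ and $H=\lambda$ on $\partial F\cap K$. We denote by $\mu_F$ the image of $(\lambda-H)\HH^2$ under the Gauss map. Since $\int_{\partial F}\nu=\int_{\partial F}H\nu=0$, this non-negative measure has its barycenter at the origin.

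Let $K_\eps$ be the tetrahedron circumscribed to $B$ whose outer normals are proportional to
\[
(1,0,1),\qquad(-\eps,0,-1),\qquad(-\eps,\eps,1),\qquad(-\eps,-\eps,1).
\]

\begin{lemma}\label{lem:ex}
For small $\eps>0$, no equilibrium in $K_\eps$ of volume $2|B|$ contains $B$.
\end{lemma}

\begin{proof}
Assume that such sets $F_\eps$ exist along a sequence $\eps\to0$. They are uniformly bounded, since they are convex, contain $B$, and have a fixed volume. We move the ball $B_{1/2}$ in the direction $-e_1$ until it touches $\partial F_\eps$. For small $\eps$ the contact point is in $K_\eps$, so that $\lambda_\eps\le4$. Hence a subsequence converges to an equilibrium $F\supset B$, of volume $2|B|$, in the unbounded container
\[
\{|x_3|<1,\ x\cdot\theta<1\},\qquad\theta=(1,0,1)/\sqrt2 .
\]
The measure $\mu_F$ is concentrated on $\{\pm e_3,\theta\}$. By the barycenter condition it consists of two atoms at $\pm e_3$ of equal mass, which we write as $\pi b/\lambda$ with $b\ge0$.

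The principal curvatures of $F$ are at most $\lambda$. By Blaschke's rolling theorem, $F=M+\lambda^{-1}B$ for a compact convex set $M$. By the Steiner formula, the surface area measure of $M$ is the image under the Gauss map of $(1-H/\lambda+\det A/\lambda^2)\HH^2$, that is,
\[
\lambda^{-1}\mu_F+\lambda^{-2}\HH^2|_\Sp .
\]
By Minkowski's uniqueness theorem~\cite[Sec.~8.1]{Sch}, $M$ and $F$ are bodies of revolution around a vertical axis, symmetric with respect to a horizontal plane. Since $B\subset F\subset\{|x_3|<1\}$, for $F$ this plane is $\{x_3=0\}$.

Consider the part of $\partial M$ where the normal makes an angle at most $\alpha\in(0,\pi/2)$ with $e_3$. It projects onto a horizontal disk of area $\pi\lambda^{-2}(b+\sin^2\alpha)$. Differentiating the radius of this disk, we find that the meridian of $F$ has radius of curvature
\[
R(\alpha)=\frac1\lambda\Big(1+\frac{\sin\alpha}{\sqrt{b+\sin^2\alpha}}\Big).
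\]
If $b=0$ then $F$ is a ball, hence $F=B$, which has the wrong volume. If $b>0$ then $R$ is strictly increasing. The unique point of $\partial F$ with normal $\theta$ then has height
\[
\frac{\int_{\pi/4}^{\pi/2}R(\alpha)\sin\alpha\,d\alpha}{\int_0^{\pi/2}R(\alpha)\sin\alpha\,d\alpha}>\cos\frac\pi4 ,
\]
the denominator being the height $1$ of the top of $F$. But $B\subset F\subset\{x\cdot\theta<1\}$, so this point is $\theta$, whose height is $\cos(\pi/4)$.
\end{proof}

\begin{theorem}\label{th:ex}
Let $K=K_\eps$, with $\eps>0$ small.
\begin{itemize}
\item[i.] There is no increasing family $(F_v)_{0<v\le|K|}$ of isoperimetric sets in $K$ with $|F_v|=v$.
\item[ii.] No limit flow starting from $K$ satisfies, for a.e.~$t$, the equation $H=-\frac d{dt}|E(t)|$ a.e.~on $\partial E(t)\cap K$.
\end{itemize}
\end{theorem}

\begin{proof}
An increasing family is continuous in $L^1$, so by Corollary~\ref{cor:iso} it consists of convex sets. Those with $v<|K|$ are equilibria, by the variations used in the proof of Theorem~\ref{th:gap}. The only isoperimetric set of volume $|B|$ is $B$. Hence $F_{2|B|}$ contradicts Lemma~\ref{lem:ex}, and (i) follows.

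Assume that a limit flow satisfies the equation in (ii). Since $\lambda$ is locally bounded and $E(t)$ is continuous, $E(t)$ is then an equilibrium in $K$ for every $t\in(0,\Tm)$. Let $T_W>0$ be the first time at which it is a ball. For $t<T_W$ we have $\mu_{E(t)}\ne0$: otherwise $H$ would be constant, so that $m=0$ in Proposition~\ref{pr:loj} and $\delta(E(t))=0$. This measure is concentrated on the four normals of $K$, and by the barycenter condition it charges all of them. Thus $E(t)$ touches the four faces of $K$.

The ball $E(T_W)$ then touches the four faces as well, so it coincides with $B$. It follows that $B\subset E(t)$ for $t\le T_W$, and at the time when $|E(t)|=2|B|$ we contradict Lemma~\ref{lem:ex}.
\end{proof}

\begin{remark}
In this example, during a set of times of positive measure, a part of the boundary which is interior to $E^0$ has curvature below the maximum, and by~\eqref{eq} it is at rest. In dimension three the evolution is therefore not given, in general, by the isoperimetric sets of the initial datum.
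\end{remark}

\end{document}
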